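# Local asymptotic mixed normality for stochastic differential equations with locally stable jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local asymptotic mixed normality (LAMN) for the exact likelihood of a nonlinear stochastic differential equation driven by a locally stable Lévy process and observed at high frequency. The index is unknown, the scale depends on the state, and the dimension is arbitrary. The jumps may be skewed and unbounded, and a Brownian term may be present. This establishes the extension predicted by Brouste and Masuda, solves the efficiency problem for non-constant scale, and proves the variance optimality conjectured by Bayraktar and Clément.

## 1. Introduction

Consider the equation in $\mathbb R^d$
$$dX_t=b_\theta(X_t)\,dt+a_\theta(X_t)\,dW_t+\sigma_\theta(X_{t-})\,dL_t,\qquad X_0=x_0,\tag{1}$$
observed at times $h,2h,\dots,nh$, with $h=h_n\to0$. Here $W$ is a Brownian motion and $L$ is an independent locally $\alpha$-stable Lévy process whose law depends on $\theta$.

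Brouste and Masuda [BM] proved local asymptotic normality (LAN) for the symmetric stable Lévy process with unknown index, scale and drift, using a non-diagonal rate. They predicted an extension to nonlinear equations with locally stable noise (Remark 4 after their Theorem 2.1). Such a result is the jump counterpart of Gobet's theorem for diffusions [Go].

To our knowledge, the best previous results are the following. All are one-dimensional.

* **Lévy and linear models.** Ivanenko, Kulik and Masuda [IKM] treat locally stable Lévy processes with known index and an additive nuisance process. Kawamo and Masuda [KM] treat the skewed stable Ornstein–Uhlenbeck process.
* **Constant scale.** Clément, Gloter and Nguyen [CG1, CGN] prove LAMN with known index. Brouste, Denis and Ngô [BDN] allow an unknown index and symmetric stable noise. They prove LAMN for an Euler-type scheme and transfer the bounds to the equation when the scale is constant.
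* **Non-constant scale.** Clément and Gloter [CG2] construct estimators. Clément [Cl] proves total variation convergence of an Euler-type scheme for symmetric jumps bounded by $1/(2\|\sigma'\|_\infty)$, and lists efficiency as an open problem.
* **With a Brownian term.** Following [AJ, Mi], Bayraktar and Clément [BC] prove LAN for a Brownian motion plus a symmetric stable process. They construct an estimator for (1) and conjecture that it is efficient.

Theorem 1 below gives LAMN for (1) itself, with an explicit information matrix, in both the pure-jump and the Brownian case. It requires no polynomial rate of approach to the stable law. In the pure-jump case it also gives LAN when $nh\to\infty$, however slowly $h\to0$.

We work directly with the exact score. Without a Brownian term, we integrate by parts in a single jump, essentially the largest of the time step. With a Brownian term, we show that jumps below a sharp threshold carry negligible information. The representation of the score as a conditional expectation follows [Go, CG1]. Integration by parts in jump sizes goes back to Bismut and [BGJ], and our coupling of small jumps is the series representation of LePage and Rosiński [Ro].

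## 2. Results

Let $\theta$ range over a small neighbourhood of $\theta_0\in\mathbb R^k$. Write $\langle x\rangle=1+|x|$, $\ell(r)=1+|\log r|$ and $l=\log(1/h)$. The symbol $\nabla$ denotes a spatial derivative.

### 2.1 Assumptions

**(C)** The coefficients $b,a,\sigma$ are $C^2$ in $(\theta,x)$ for $x$ in an open convex set $O\subset\mathbb R^d$, and $\sigma$ is invertible. Either $a\equiv0$ (the *pure-jump case*) or $a$ is invertible (the *diffusive case*). Under $\theta_0$, the path on each bounded time interval stays a.s. in a compact subset of $O$. Under other parameters it may be killed on leaving $O$.

**(L)** The process $L$ has no Gaussian part and has a Lévy density $\nu_\theta$. There is a principal part
$$\bar\nu_\theta(z)=g_\theta(z)|z|^{-d-\alpha(\theta)}1_{0<|z|\le r_0}$$
with the following properties.

1. The function $\alpha$ is $C^2$ with values in $(0,2)$, and $g$ is $C^1$ in $(\theta,z)$. Both $\log g$ and $|z|\nabla\log g$ are bounded.
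2. $g_\theta(r\,\cdot)\to g_*$ in $C^1_{\rm loc}(\mathbb R^d\setminus\{0\})$ as $(r,\theta)\to(0,\theta_0)$.
3. The map $\theta\mapsto\sqrt{\nu_\theta}-\sqrt{\bar\nu_\theta}$ takes values in $L^2(dz)$ and is continuous at $\theta_0$.

Let $c^L_\theta(r)$ be the drift of $L$ for the truncation $z1_{|z|\le r}$. For $r\le r_0$ put
$$c_\theta(r)=c^L_\theta(r)-\int_{|z|\le r}z(\nu_\theta-\bar\nu_\theta)\,dz.$$
The integral converges by (L3). We assume that $c_\theta(r_0)$ is $C^1$ in $\theta$. When $d=1$, the densities may also vanish on $z<0$; all conditions are then read on $z>0$.

### 2.2 Rates

Put $\alpha_0=\alpha(\theta_0)$. Let $\eta=h$ in the pure-jump case and $\eta=(hl)^{\alpha_0/2}$ in the diffusive case. Define
$$\pi=h/\eta,\qquad\delta=(n\pi)^{-1/2},\qquad\varepsilon_\theta=\eta^{1/\alpha(\theta)},\qquad\varepsilon=\varepsilon_{\theta_0}.$$
The informative jumps have size of order $\varepsilon$, and their number is of order $n\pi$. The rescaled characteristics of one time step are
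$$A=\varepsilon_\theta\sigma_\theta,\quad B=h\big(b_\theta+\sigma_\theta c_\theta(\varepsilon_\theta)\big),\quad G=\sqrt h\,a_\theta,\quad K(z)=\eta\varepsilon_\theta^d\,\bar\nu_\theta(\varepsilon_\theta z).$$

Let $R_n$ be invertible $k\times k$ matrices with $\varphi_n:=\delta R_n\to0$. Let $D$ denote the $\theta$-derivative in the direction $R_nu$. We call $R_n$ **admissible** if the following hold for each $u\in\mathbb R^k$, uniformly over $\theta=\theta_0+\varphi_nw$ with $w$ bounded.

* **(N1)** $D\alpha=O(1)$, and $|D\log K(z)|\le C\ell(|z|)$ for $|z|\le r_0/\varepsilon_\theta$. Moreover $D\log K\to\psi$ locally uniformly on $z\ne0$.
* **(N2)** $\varepsilon^{-1}DA\to\sigma\Gamma$.
* **(N3)** In the pure-jump case, $\varepsilon^{-1}DB\to\sigma v$. In the diffusive case, $(h\pi)^{-1/2}DB\to0$ and $(h\pi)^{-1/2}DG\to a\Xi$.

The convergences in (N2) and (N3) are in $C^1_{\rm loc}(O)$, and $a,\sigma$ without a subscript are taken at $\theta_0$. The limits $\psi(z),\Gamma(x),v(x),\Xi(x)$ are linear in $u$. We always have $\liminf nh>0$, so $\delta l^2\to0$ and $\varepsilon_\theta/\varepsilon\to1$. Proposition 2 gives explicit admissible matrices.

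### 2.3 The information

Put $K_*(z)=g_*(z)|z|^{-d-\alpha_0}$.

*Pure-jump case.* Let $p$ be the stable density with Lévy density $K_*$ and zero drift for the truncation $z1_{|z|\le1}$. Define $\dot p$ by
$$\int f\dot p=\int p(y)\Big\{\nabla f(y)\cdot(v(x)+\Gamma(x)y)+\int\big[f(y+z)-f(y)-\nabla f(y)\cdot z1_{|z|\le1}\big]\psi K_*\,dz\Big\}dy\tag{2}$$
for $f\in C_c^\infty$. Set $u^\top\mathcal I(x)u=\int_{p>0}\dot p^2/p$.

*Diffusive case.* Put $|z|_x=|a(x)^{-1}\sigma(x)z|$, $c_*=\sqrt{2-\alpha_0}$ and
$$\Psi(x,z)=\psi(z)-\operatorname{tr}\Gamma(x)-\Gamma(x)z\cdot\nabla\log K_*(z).$$
With the Frobenius norm, set
$$u^\top\mathcal I(x)u=\tfrac12|\Xi(x)+\Xi(x)^\top|^2+\int_{|z|_x>c_*}\Psi(x,z)^2K_*(z)\,dz.\tag{3}$$
The integral is the information obtained by observing exactly those jumps with $|a^{-1}\Delta X|>\sqrt{(2-\alpha_0)h\log(1/h)}$.

### 2.4 The main theorem

Long horizons require a global condition.

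**(G)** $O=\mathbb R^d$, $\nu_\theta=\bar\nu_\theta$ on $|z|\le r_0$, and $\nu$ is $C^1$ in $(\theta,z)$ for $z\neq0$. Extend $K$ to all $z$ by using $\nu$ in place of $\bar\nu$. The functions $\sigma$, $\sigma^{-1}$, and all derivatives of $b,\sigma$ of order at most two that involve $x$, are bounded. For some $q\in[0,1]$, uniformly as above,
$$|DA|+|\nabla DA|+|\nabla DB|+\langle x\rangle^{-q}|DB|\le C\varepsilon,$$
$$\int_{|z|>r_0}\langle z\rangle^{2q}\Big(\nu+|z|^2\frac{|\nabla\nu|^2}{\nu}\Big)dz\le C,\qquad\int_{|z|>r_0/\varepsilon_\theta}\langle\varepsilon z\rangle^{2q}\frac{(DK)^2}{K}\,dz\to0.$$

**Theorem 1.** *Assume (C) and (L), and let $R_n$ be admissible. Consider either of the following situations.*

*(a) The model is pure-jump or diffusive, and $nh=T$ is fixed. Put $I=T^{-1}\int_0^T\mathcal I(X_t)\,dt$.*

*(b) The model is pure-jump, $nh\to\infty$, and (G) holds. There is a probability measure $\Pi$ with finite moment of order $2q$ such that, under $\theta_0$, $n^{-1}\sum_{i<n}f(X_{ih})\to\int f\,d\Pi$ in probability for every continuous $f=O(\langle x\rangle^{2q})$. Put $I=\int\mathcal I\,d\Pi$.*

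*Let $P_{n,\theta}$ be the law of the observations and $I_n=n^{-1}\sum_{i<n}\mathcal I(X_{ih})$. There are statistics $\Delta_n$ such that, under $\theta_0$ and for every bounded sequence $u_n$,*
$$\log\frac{dP_{n,\theta_0+\varphi_nu_n}}{dP_{n,\theta_0}}=u_n\cdot\Delta_n-\tfrac12u_n^\top I_nu_n+o_P(1),\qquad(\Delta_n,I_n)\Rightarrow(I^{1/2}N,I),$$
*where $N$ is standard normal and independent of $I$.*

When $I$ is a.s. invertible, Jeganathan's convolution and minimax theorems [Je] apply. In particular, for all estimators $\hat\theta_n$ and every bounded bowl-shaped loss $w$,
$$\lim_{M\to\infty}\liminf_n\sup_{|\varphi_n^{-1}(\theta-\theta_0)|\le M}E_\theta\,w\big(\varphi_n^{-1}(\hat\theta_n-\theta)\big)\ge E\,w(I^{-1/2}N).$$
Thus $I^{-1/2}N$ is the optimal limit law.

### 2.5 Explicit rates and consequences

Let $\theta=(\alpha,\vartheta,\gamma,\mu)$. The law of $L$ depends only on $\alpha$ and a shape parameter $\vartheta$, such as skewness. The scale $\sigma$ depends only on $\gamma$. In the pure-jump case $b$ depends only on $\mu$, and $r_n=\varepsilon/h$. In the diffusive case $a$ depends only on $\mu$, and $r_n=\sqrt\pi$. Put $l_n=\alpha_0^{-2}\log(1/\eta)$.

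**Proposition 2.** *Suppose that $\partial_{(\alpha,\vartheta)}\log g_\theta(rz)$ is bounded and converges to $(\psi_\alpha,\psi_\vartheta)(z)$ as $(r,\theta)\to(0,\theta_0)$, locally uniformly in $z\neq0$. Suppose that $z\cdot\nabla\log g_\theta(z)=o(1/\ell(|z|))$ as $z\to0$, uniformly in $\theta$. In the pure-jump case, suppose also that one of the following holds: $c_\theta\equiv0$ (as for symmetric noise); $\alpha_0>1$; or $\alpha_0<1$ and $L$ is the sum of its jumps.*

*(i) The choice $R_nu=(u_\alpha/l_n,\,u_\vartheta,\,u_\gamma,\,r_nu_\mu)$ is admissible, with*
$$\psi=u_\vartheta\cdot\psi_\vartheta,\qquad\Gamma=u_\alpha\mathrm{Id}+\sigma^{-1}\partial_\gamma\sigma[u_\gamma].$$

*(ii) If $\sigma=\gamma_1\bar\sigma_{\gamma_2,\gamma_3,\dots}(x)$, then $R_nu=(u_\alpha,\,u_\vartheta,\,u_\gamma-\gamma_{1,0}l_nu_\alpha e_1,\,r_nu_\mu)$ is admissible, with*
$$\psi=u_\alpha(\psi_\alpha-\log|z|)+u_\vartheta\cdot\psi_\vartheta,\qquad\Gamma=\sigma^{-1}\partial_\gamma\sigma[u_\gamma].$$

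*In the diffusive case $\Xi=a^{-1}\partial_\mu a[u_\mu]$. In the pure-jump case $v$ is given by (15), and equals $\sigma^{-1}\partial_\mu b[u_\mu]$ when $c_\theta\equiv0$.*

In the two applications below, $d=1$, there is no $\vartheta$, and we use rate (ii). We normalise $g_\theta(0\pm)$ to be the Lévy constant $\mathsf c_\alpha$ of the density $p_\alpha$ with characteristic function $e^{-|\xi|^\alpha}$.

**The Brouste–Masuda bound is universal.** For symmetric pure-jump noise, (2) gives $\dot p=u_\alpha\partial_\alpha p_\alpha-\Gamma(yp_\alpha)'-vp_\alpha'$. With the matrix $\Sigma$ of [BM],
$$u^\top\mathcal I(x)u=\Sigma_{11}u_\alpha^2-2\Sigma_{12}u_\alpha\Gamma(x)+\Sigma_{22}\Gamma(x)^2+\Sigma_{33}v(x)^2 .$$
For $u_\alpha=1$, the pointwise minimum is attained at $v=0$ and $\Gamma\equiv\Sigma_{12}/\Sigma_{22}$. This choice is available because $\gamma_1$ is free. Hence, whenever $I$ is invertible,
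$$(I^{-1})_{\alpha\alpha}=\frac{\Sigma_{22}}{\Sigma_{11}\Sigma_{22}-\Sigma_{12}^2}.$$
So the optimal variance for the index is deterministic and is the same for all these equations. For $\sigma=\gamma\bar\sigma(x)$, the estimator of [CG2] attains it under the hypotheses of that paper.

**The Bayraktar–Clément conjecture.** In [BC, Theorem 3.1], $T=1$, the model is diffusive, and $\sigma=\gamma\bar\sigma(x)$. The Lévy density is $\mathsf c_\alpha\tau(z)|z|^{-1-\alpha}$, where $\tau$ is a bounded even function with $\tau(z)=1+O(|z|)$. Their hypotheses imply (C), and (L) with $g_\theta=\mathsf c_\alpha$. Our $\varphi_n$ is their rate matrix, since $\delta=(\log n/n)^{\alpha/4}$ and $l_n=(\log n-\log\log n)/(2\alpha)$.

Here $\Psi=u_\alpha(\mathsf c_\alpha'/\mathsf c_\alpha-\log|z|)+\alpha u_\gamma/\gamma$. With $t(x)=\sqrt{2-\alpha}\,a(x)/\sigma(x)$, formula (3) becomes
$$2\Big(u_\mu\frac{\partial_\mu a}{a}\Big)^2+\frac{2\mathsf c_\alpha}{\alpha\,t(x)^{\alpha}}\bigg\{\Big[\frac{\alpha u_\gamma}{\gamma}+u_\alpha\Big(\frac{\mathsf c_\alpha'}{\mathsf c_\alpha}-\log t(x)-\frac1\alpha\Big)\Big]^2+\frac{u_\alpha^2}{\alpha^2}\bigg\}.$$
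Its time integral is the quadratic form of their matrix $\overline I$. They prove that their estimator has limit law $\overline I^{-1/2}N$. By Theorem 1, **this is the optimal limit law**, as they conjectured.

*Scope.* Assumption (L) excludes singular spectral measures when $d\ge2$. For skewed pure-jump noise with $\alpha_0=1$, Theorem 1 applies to any admissible rate, but Proposition 2 does not supply one.

## 3. Reduction to one time step

### 3.1 Localisation

We show that in situation (a) we may assume (G) with $q=0$. We may also assume that $b$, $a$, their derivatives, and in the diffusive case $a^{-1}$, are bounded, and that (N2) and (N3) hold uniformly on $\mathbb R^d$.

First compose the coefficients with $x\mapsto x_0+\omega(x)(x-x_0)$. Here $\omega\in C_c^\infty(O)$ takes values in $[0,1]$ and equals one on a large compact set. The two solutions agree until they leave this set. By weak stability of Lipschitz equations [JS, §IX.6], the probability of leaving before $T$ is small, uniformly for $\theta$ near $\theta_0$.

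Next let $\omega_0$ be a smooth cutoff that equals one near $0$ and is supported in $|z|<r_0$. Approximate $\sqrt{\nu_{\theta_0}}-\omega_0\sqrt{\bar\nu_{\theta_0}}$ in $L^2$ by a function $w\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Replace $\nu_\theta$ by
$$\nu'_\theta=(\omega_0\sqrt{\bar\nu_\theta}+w)^2,$$
and add $\int_{|z|\le r_0}z(\nu'_\theta-\nu_\theta)\,dz$ to the drift $c^L_\theta(r_0)$. This leaves $c_\theta(r)$ unchanged.

The two Lévy processes are the same function of their Poisson jump measures. The Hellinger affinity of these measures is $\exp(-\frac T2\|\sqrt{\nu_\theta}-\sqrt{\nu'_\theta}\|_2^2)$, which by (L3) is close to one for $\theta$ near $\theta_0$. The modified model satisfies (G) with a smaller $r_0$; the last integral in (G) is $O(\eta l^2)$.

We have therefore approximated the laws arbitrarily well in total variation, uniformly near $\theta_0$. The corresponding matrices $I$ converge in law. For probability densities $f,g,f',g'$,
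$$\int\Big|\frac g{f+g}-\frac{g'}{f'+g'}\Big|f\le\|f-f'\|_1+2\|g-g'\|_1 .$$
So likelihood ratios are stable in probability under these approximations. Letting the approximation improve sufficiently slowly with $n$ transfers the theorem to the original model.

### 3.2 A criterion

From now on (G) holds. Put $\theta(s)=\theta_0+sR_nu$ for $0\le s\le\delta$, and let a dot denote $\partial_s$. Let $p_s(x,\cdot)$ be the transition density over time $h$. A *score* is a function $S_s$ such that $p_{s'}-p_s=\int_s^{s'}S_rp_r\,dr$ in $L^1$. Write $\|f\|_s^2=\pi^{-1}\int f^2p_s$.

All estimates below are uniform in bounded $u$ and almost every $s$.

**Lemma 3.** *Theorem 1 holds if densities and scores exist and satisfy the following conditions.*

* **(S1)** $\|S_s\|_s\le C\langle x\rangle^q$.
* **(S2)** *$\mathcal I$ is continuous, and $\|S_s\|_s^2\to u^\top\mathcal I(x)u$ locally uniformly in $x$.*
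* **(S3)** *There are $\mathbb R^k$-valued functions $Q_n^j(x,y)$, not depending on $u$ or $s$, such that on each compact set of $x$ we have $|Q_n^j|\le C_j$ and $\lim_j\limsup_n\sup\|S_s-u\cdot Q_n^j\|_s=0$.*
* **(S4)** *In the diffusive case, under $\theta_0$ and for each $j$, $(h\pi)^{-1/2}E_x[Q_n^j(x,X_h)W_h^\top]\to0$ locally uniformly in $x$.*

*Proof.* By a diagonal argument, with a cutoff outside a slowly growing ball, there are functions $Q_n$ with $\delta\sup|Q_n|\to0$ that satisfy (S4) uniformly. Moreover $\|S_s-u\cdot Q_n\|_s$ tends to zero locally uniformly and is at most $C\langle x\rangle^q$.

We have $\sqrt{p_s}-\sqrt{p_0}=\frac12\int_0^sS_r\sqrt{p_r}\,dr$. Since $\delta^2\pi=1/n$, its $L^2$ norm is at most $Cn^{-1/2}\langle x\rangle^q$. Also,
$$\sqrt{p_\delta}-\sqrt{p_0}-\tfrac\delta2u\cdot Q_n\sqrt{p_0}=\tfrac12\int_0^\delta\Big[(S_s-u\cdot Q_n)\sqrt{p_s}+u\cdot Q_n(\sqrt{p_s}-\sqrt{p_0})\Big]ds.$$
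Hence $n$ times the squared $L^2$ norm of the left side tends to zero locally uniformly and is at most $C\langle x\rangle^{2q}$.

At the point $(X_{(i-1)h},X_{ih})$ put $\tau_i=\delta Q_n$ and $\zeta_i=\sqrt{p_\delta/p_0}-1$. Let $E_i$ denote conditional expectation at time $(i-1)h$. The bound just proved and (S2) give, in probability,
$$\sum_i E_i(\zeta_i-\tfrac12u\cdot\tau_i)^2\to0,\qquad\sum_i E_i\tau_i\tau_i^\top\to I.$$
The $\tau_i$ are uniformly small, and $E_i\zeta_i=-\frac12\|\sqrt{p_\delta}-\sqrt{p_0}\|_2^2$. It follows that
$$\max_i|\zeta_i|\to0,\quad\sum\zeta_i^2\to\tfrac14u^\top Iu,\quad\sum E_i\zeta_i\to-\tfrac18u^\top Iu,\quad\sum|E_i\tau_i|^2\to0.$$
Expanding $2\sum\log(1+\zeta_i)$ gives the likelihood expansion, with $\Delta_n=\sum(\tau_i-E_i\tau_i)$.

In situation (b), the martingale central limit theorem finishes the proof. In situation (a) we use its stable version [JS, Theorem IX.7.28]. This requires in addition that
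$$\sum_i E_i[\tau_i(M_{ih}-M_{(i-1)h})]\to0$$
for the coordinates $M$ of $W$ and for all bounded martingales $M$ orthogonal to $W$.

For $W$ this is (S4), or independence in the pure-jump case. By martingale representation, any other such $M$ is an $L^2$ limit of compensated Poisson integrals whose integrands are bounded and vanish near $z=0$. For these integrals $E_i|M_{ih}-M_{(i-1)h}|\le Ch$, so the sum is $O(\delta\sup|Q_n|)\to0$. Cauchy–Schwarz controls the approximation error. ∎

## 4. A formula for the score

After rescaling time, one step of (1) is
$$dX_t=B(X_t)\,dt+G(X_t)\,dW_t+A(X_{t-})\,dZ_t,\qquad0\le t\le1,\quad X_0=x.$$
Here $Z$ has Lévy density $\pi K$ and zero drift for the truncation $z1_{|z|\le1}$. We write $X=X_1$ and $\alpha=\alpha(\theta(s))$. Since $|c_\theta(\varepsilon_\theta)|\le C\varepsilon^{-\alpha/2}$,
$$|\nabla B|+|\nabla^2B|+\langle x\rangle^{-1}|B|\le C\sqrt{h\pi}\to0 .$$

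### 4.1 Labels

Fix a smooth function $\chi$ that is positive on $(1,2)$ and zero elsewhere, with $\int\chi^2(r)\,dr/r=1$ and $\int|\chi'/\chi|^4\chi^2<\infty$. Put $\kappa(r)=\int_r^\infty\chi^2(w)\,dw/w$.

Independently give each jump $z$ of $Z$ a *label* $\lambda>0$ with distribution $\chi^2(|z|/\lambda)\,d\lambda/\lambda$. The label lies between $|z|/2$ and $|z|$, and it is smaller than $\lambda$ with probability $\kappa(|z|/\lambda)$.

Let $Z^\lambda$ be $Z$ with the jumps of label at least $\lambda$ removed. It is the compensated sum of its jumps plus the drift
$$e_\lambda=\pi\int z\big(\kappa(|z|/\lambda)-1_{|z|\le1}\big)K\,dz.$$
Let $\Phi_{t,t'}$ be the flow of the equation driven by $Z^\lambda$. We only use $\lambda\le\lambda_*:=r_1/\varepsilon$, where the constant $r_1$ is so small that $2\lambda_*\le r_0/\varepsilon_\theta$ and $2\lambda_*\|\nabla A\|_\infty\le\frac12$.

To realise all values of $s$ on one probability space, take a Poisson measure with intensity $dt\,dv\,d\xi$ on $[0,1]\times(0,\infty)\times S^{d-1}$. Map $(v,\xi)$ to the jump $z=r\xi$ determined by
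$$\pi\int_r^\infty K(w\xi)\kappa(w/\lambda)w^{d-1}dw=v.$$
Since $\kappa$ is non-increasing, implicit differentiation and (N1) give
$$|\dot z|\le\frac{\int_r^{2\lambda}|\dot K(w\xi)|w^{d-1}dw}{K(r\xi)r^{d-1}}\le C|z|\ell(|z|).$$
By dominated convergence, $Z^\lambda$ is $C^1$ in $s$ in every $L^p$.

We use the following standard facts [Ku, §3; BGJ, §5]. Each $\Phi=\Phi_{t,t'}$ is a $C^1$ diffeomorphism. The derivatives $\nabla^2\Phi$, $\dot\Phi$ and $\nabla\dot\Phi$ exist in every $L^p$, hence also as Sobolev derivatives, and they solve the formally differentiated equations. In particular,
$$d\dot\Phi=\nabla B[\dot\Phi]\,dt+\nabla G[\dot\Phi]\,dW+\nabla A[\dot\Phi]\,dZ^\lambda+\dot B\,dt+\dot G\,dW+\dot A\,dZ^\lambda+A\,d\dot Z^\lambda.\tag{4}$$
Put $U=(\nabla\Phi)^{-1}\dot\Phi$. Let $C_\lambda$ denote constants of the form $C\exp(C\pi\lambda^{-\alpha/2})$.

**Lemma 4.** *For each $x$, the quantities $\langle\Phi\rangle/\langle x\rangle$, $\nabla\Phi$, $(\nabla\Phi)^{-1}$ and $\nabla^2\Phi$ are bounded by $C_\lambda$ in every $L^p$. The $L^p$ norms of $\dot\Phi,\nabla\dot\Phi,U,\nabla U$ are at most:*

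* *$C_\lambda\,\varepsilon\lambda\ell(\lambda)\langle x\rangle^q$ for every $p$, in the pure-jump case;*
* *$C\sqrt{h\pi}$ for some $p>2$, in the diffusive case with $\lambda=h^\beta$ and $\beta>0$ small and fixed.*

*Proof.* The homogeneous parts of the linear equations have drift bounded by $C(1+\varepsilon|e_\lambda|)\le C(1+\pi\lambda^{-\alpha/2})$. Their martingale parts have uniformly bounded characteristics and jumps at most $\frac12$. Itô's formula for $|\cdot|^p$ and Gronwall's lemma give the factor $C_\lambda$ and the first assertion.

By Kunita's inequality, the last two terms of (4) have $L^p$ size $O(\varepsilon\mathfrak m_p)$ for $p\ge2$, where
$$\mathfrak m_p=|e_\lambda|+|\dot e_\lambda|+\max_{r\in\{2,p\}}\Big(\pi\int_{|z|\le2\lambda}|z|^r\ell(|z|)^rK\,dz\Big)^{1/r}.$$
In the pure-jump case $\mathfrak m_p\le C(\lambda\ell(\lambda)+\lambda^{-\alpha/2})$, and negative powers of $\lambda$ are absorbed in $C_\lambda$. In the diffusive case $C_\lambda$ is bounded and
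$$\mathfrak m_p\le C\big(\pi\lambda^{-\alpha/2}+\pi^{1/p}\lambda^{1-\alpha/2}l\big).\tag{5}$$
Since $\varepsilon=\sqrt{hl}$, we get $\varepsilon\mathfrak m_p=o(\sqrt{h\pi})$ for $p$ close enough to $2$.

Together with the assumed bounds on $\dot B$ and $\dot G$, this bounds $\dot\Phi$. Differentiating (4) in $x$ produces forcing terms of the same sizes multiplied by $\nabla\Phi$. Hölder's inequality then bounds $\nabla\dot\Phi$, $U$ and $\nabla U$. ∎

### 4.2 Decomposition into pieces

A *piece* is specified by a level $\lambda$, times $0=t_0<t_1<\dots<t_m<1$, and a function $\rho$. On the piece, jumps $z_1,\dots,z_m$ occur at these times, independently of the flows. They carry the measure
$$e^{-\Lambda}\prod_i\rho(z_i)\,dz_i,\qquad\Lambda=\pi\int K\,\big(1-\kappa(|z|/\lambda)\big)\,dz.$$
Writing $x^0=x$, the trajectory is given by
$$\xi_i=\Phi_{t_{i-1},t_i}(x^{i-1}),\qquad x^i=\xi_i+A(\xi_i)z_i,\qquad X=\Phi_{t_m,1}(x^m).$$

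The Poisson structure gives two exact decompositions of the law of $X$.

* **Decomposition I.** Fix $\lambda$ and single out all jumps with label at least $\lambda$. Then $\rho=\pi K(1-\kappa(|z|/\lambda))$. We integrate over the times and sum over $m\ge0$.
* **Decomposition II** (pure-jump case). Use I at level $\lambda_*$, and split its $m=0$ term according to the largest label $\lambda<\lambda_*$. This replaces that term by pieces with $m=1$ and $\rho=K\chi^2(|z|/\lambda)$, integrated against $dt_1\,d\lambda/\lambda$.

On a piece with $m\ge1$, let $\dot\xi_i=\dot\Phi_{t_{i-1},t_i}(x^{i-1})$, let $U$ refer to $\Phi_{t_m,1}$, and put
$$\Gamma_i=A(\xi_i)^{-1}\big(\dot A(\xi_i)+\nabla A(\xi_i)[\dot\xi_i]\big),\qquad V_i=A(\xi_i)^{-1}\big(\dot\xi_i+1_{i=m}U(x^m)\big),$$
$$H=-\dot\Lambda-\operatorname{div}U(x^m)+\sum_{i=1}^m\Big\{\frac{\dot\rho}\rho(z_i)-\operatorname{tr}\Gamma_i-\nabla\log\rho(z_i)\cdot(\Gamma_iz_i+V_i)\Big\}.\tag{6}$$

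**Lemma 5.** *For $f\in C_c^\infty$, the contribution of such a piece to $Ef(X)$ is absolutely continuous in $s$. Its derivative is the contribution of the piece to $E[f(X)H]$.*

*Proof.* Change variables from $(z_i)$ to $(x^i)$. The contribution becomes
$$e^{-\Lambda}\,E\int f(\Phi_{t_m,1}(x^m))\prod_i\frac{\rho\big(A(\xi_i)^{-1}(x^i-\xi_i)\big)}{|\det A(\xi_i)|}\,dx^1\cdots dx^m.$$
Differentiate with the $x^i$ fixed. The factor $e^{-\Lambda}$ and the product give all terms of (6) that do not contain $U$. The remaining derivative is
$$\nabla f(\Phi)\cdot\dot\Phi=\nabla(f\circ\Phi)\cdot U.$$
Integration by parts in $x^m$ gives the two terms containing $U$. Lemma 4 and (G) make every term integrable, which justifies Fubini's theorem and excludes boundary terms. ∎

On these pieces $X$ has a density, because $z_m\mapsto X$ is a diffeomorphism. Once $H$ is defined on all pieces and $EH^2$ is bounded, the score is
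$$S=E[H\mid X].$$
Since $|z|\ge\lambda$ on the support of $\rho$,
$$|H|\le|\dot\Lambda|+\sum_i\Big\{\Big|\frac{\dot\rho}\rho(z_i)\Big|+C\Upsilon_i\big(1+|z_i||\nabla\log\rho(z_i)|\big)\Big\},\tag{7}$$
where $\Upsilon_i=|\Gamma_i|+|V_i|/\lambda+1_{i=m}|\nabla U(x^m)|$.

## 5. The pure-jump case

We use Decomposition II. Here $\pi=1$.

**Step 1: moments.** Flows on disjoint time intervals are independent, and $\varepsilon\lambda\le r_1$. Conditionally on $(z_i)$, Lemma 4 therefore gives
$$\|\Upsilon_i\|_{L^p}\le C_\lambda^m\,\ell(\lambda)\langle x\rangle^q\prod_j\langle\varepsilon z_j\rangle^q.$$

On a piece with $\lambda<\lambda_*$ we have
$$\int\rho\le C\lambda^{-\alpha},\qquad|\dot\rho/\rho|\le C\ell(\lambda),\qquad|z||\nabla\log\rho|\le C\big(1+|\chi'/\chi|(|z|/\lambda)\big).$$
Also $|\dot\Lambda|\le C_\lambda\ell(\lambda)$, and $\Lambda\ge c\lambda^{-\alpha}$ for $\lambda\le1$. The factor $e^{-\Lambda}$ thus absorbs every power of $C_\lambda$. By (7), the piece contributes to $E(1+H^4)$ at most
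$$C\langle x\rangle^{4q}\lambda^{-\alpha}\ell(\lambda)^4e^{-c\lambda^{-\alpha}}.\tag{8}$$
This is integrable against $d\lambda/\lambda$ on $(0,\infty)$, with tails that are small uniformly in $n$.

On the pieces at level $\lambda_*$, conditions (G) and (N1) give
$$\int\langle\varepsilon z\rangle^{2q}\Big(\rho+|z|^2\frac{|\nabla\rho|^2}\rho\Big)\le Ch,\qquad\int\langle\varepsilon z\rangle^{2q}\frac{\dot\rho^2}\rho=o(1).$$
Here we used that $\kappa'^2/(1-\kappa)$ is bounded. The total contribution of these pieces to $E(1+H^2)$ is at most
$$\langle x\rangle^{2q}\sum_{m\ge1}\frac{C^mh^{m-1}}{m!}\big(hl^2+o(1)\big)=o(1)\langle x\rangle^{2q}.$$
Consequently
$$S=S'+S'',\qquad ES'^4\le C\langle x\rangle^{4q},\qquad ES''^2=o(1)\langle x\rangle^{2q}.\tag{9}$$
This proves (S1).

**Step 2: weak convergence.** Take sequences $x_n\to x$, $u_n\to u$ and $s=s_n\in[0,\delta]$. Let $y_t^s$ solve $dy=B_s(y)\,dt$ with $y_0^s=x_n$, and put
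$$Y=A_0(x_n)^{-1}(X-y_1^0).$$
Let $f_n$ be the density of $Y$. Regard $S$ as a function of $Y$ and put $\dot f_n=Sf_n$. We show that $f_n\to p$ and $\dot f_n\to\dot p$ as distributions.

Apply the same decomposition to the equation with coefficients frozen at $x_n$. Denote its weight by $H^\circ$, and put
$$Y^\circ=A_0(x_n)^{-1}\big(B_s(x_n)-B_0(x_n)+A_s(x_n)Z_1\big).$$
Step 1 applies to both models. Up to an error that vanishes as $n\to\infty$ and then $M\to\infty$, we may therefore keep only the *central* pieces, those with $\lambda\in[1/M,M]$.

On central pieces, Gronwall's lemma gives $X_t-y_t^s=O(\varepsilon)$ in every $L^p$, and $y_t^s-x_n\to0$. Since $\|\nabla B\|_\infty\to0$ and $A/\varepsilon$ is uniformly Lipschitz,
$$X-y_1^s=A_s(x_n)Z_1+o(\varepsilon).$$
Both $y_1^s-y_1^0$ and $B_s(x_n)-B_0(x_n)$ are $O(\varepsilon\delta)$. Hence $Y-Y^\circ\to0$.

On the same pieces $\nabla\Phi\to\mathrm{Id}$, the homogeneous terms in (4) are $o(\varepsilon)$, and $\dot B/\varepsilon$ and $\dot A/\varepsilon$ are uniformly Lipschitz. Thus $\dot\xi_1$ and $U(x^1)$ differ from their frozen versions by $o(\varepsilon)$ in every $L^p$. Since $\nabla U=O(\varepsilon)$, formula (6) gives $H-H^\circ\to0$ in $L^2$.

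It remains to treat the frozen model. Convergence of the Lévy triplets shows that $Z_1$ and $Y^\circ$ converge in law to the density $p$. Put $\tilde A=A_0^{-1}A_s$ at $x_n$, so that $\tilde A\to\mathrm{Id}$. For $f\in C_c^\infty$, the Lévy–Khintchine formula gives
$$\begin{aligned}E[f(Y^\circ)H^\circ]=\partial_sEf(Y^\circ)={}&E\big[\nabla f(Y^\circ)\cdot A_0^{-1}(\dot B+\dot AZ_1)\big]\\&+E\int\big[f(Y^\circ+\tilde Az)-f(Y^\circ)-\nabla f(Y^\circ)\cdot\tilde Az1_{|z|\le1}\big]\dot K\,dz.\end{aligned}$$
By (N1)–(N3), (G) and dominated convergence, this tends to (2).

**Step 3: convergence in $L^1$.** On a central piece, $U(x^1)-U(\xi_1)=O(\varepsilon^2)$ in every $L^p$. With $V'=A(\xi_1)^{-1}(\dot\xi_1+U(\xi_1))$, we therefore have
$$H\rho=-(\dot\Lambda+\operatorname{tr}\Gamma_1)\rho+\dot\rho-\nabla\rho\cdot(\Gamma_1z+V')+O(\varepsilon)\quad\text{in }L^1(dz\otimes P).\tag{10}$$
The coefficients $\dot\Lambda,\Gamma_1,V'$ do not depend on $z$ and are bounded in $L^2$. By (L2) and (N1), the functions $\rho,\dot\rho,\partial_i\rho,z_j\partial_i\rho$ stay in a compact subset of $L^1(dz)$.

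Let $\omega_r$ be a symmetric mollifier supported in the ball of radius $r$. For smooth $f$ with $|f|\le1$,
$$f-f*\omega_r=\operatorname{div}F,\qquad F(y)=\int\!\!\int_0^1\xi f(y-t\xi)\,\omega_r(\xi)\,dt\,d\xi,\qquad|F|\le r.$$
For $w\in C_c^\infty$, integration by parts in $z$ gives
$$\int(\operatorname{div}F)(Y(z))\,w(z)\,dz=-\sum_{i,j}\int F_i(Y(z))\,\partial_{z_j}\big[(\nabla_zY)^{-1}_{ji}w\big]dz.$$
By Lemma 4, this has $L^2$ norm at most $C_{w,M}\,r$.

Now approximate the compact family in (10) by finitely many such $w$. Let $n\to\infty$ and then $r\to0$. Then refine the approximation, and finally let $M\to\infty$. Since the bounds are uniform in $f$,
$$\lim_{r\to0}\limsup_n\|\dot f_n-\dot f_n*\omega_r\|_1=0.$$

The measures $|\dot f_n|\,dy$ are bounded and tight, by (9) and Cauchy–Schwarz. Step 2 therefore gives $\dot f_n*\omega_r\to\dot p*\omega_r$ in $L^1$ for each $r$. Hence $(\dot f_n)$ is Cauchy in $L^1$, and its limit is $\dot p$. The same argument with $H$ replaced by $1$ gives $f_n\to p$ in $L^1$.

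**Step 4: conclusion.** Write $\dot p/p=u\cdot\mathfrak s(x,y)$, with $\mathfrak s=0$ where $p=0$. By (2), $\mathfrak s$ is continuous in $x$. Step 3 shows that $S\to u\cdot\mathfrak s$ in $p$-measure. The uniform integrability in (9) then gives
$$S\sqrt{f_n}\to u\cdot\mathfrak s\sqrt p\quad\text{in }L^2.$$
This holds along all sequences $x_n\to x$. It therefore yields (S2), including the continuity of $\mathcal I$.

By (9) and Fatou's lemma, $\int|\mathfrak s|^4p$ is locally bounded in $x$. Let $[\cdot]_j$ denote coordinatewise truncation at $\pm j$, and take $Q_n^j=[\mathfrak s(x,Y)]_j$. Then $\limsup_n\sup\|S-u\cdot Q_n^j\|_s\le C/j$ on compact sets, which is (S3). This proves Theorem 1 in the pure-jump case. ∎

## 6. The diffusive case

Now $\varepsilon=\sqrt{hl}$ and $\pi=h^{c_*^2/2+o(1)}$. Put
$$Y=(\varepsilon\sigma(x))^{-1}(X-x),\qquad\hat Y=(\sqrt h\,a(x))^{-1}(X-x),$$
so that $|\hat Y|=\sqrt l\,|Y|_x$. Call a random variable *negligible* if its second moment is $o(\pi)$.

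Fix a small $\varrho>0$. We use Decomposition I with $\lambda=h^\beta$, where $\beta>0$ is small in terms of $\varrho$. By (5), there is $c>0$ such that, in every $L^p$,
$$\Phi_{t,t'}(y)-y=\sqrt h\,\big(a(y)(W_{t'}-W_t)+O(h^c)\big),\qquad\nabla\Phi_{t,t'}=\mathrm{Id}+O(\sqrt h).\tag{11}$$
Moreover,
$$\Lambda+|\dot\Lambda|+\int\frac{\dot\rho^2+|z|^2|\nabla\rho|^2}{\rho}\,dz\le C\bar\pi,\qquad\bar\pi:=\pi\lambda^{-\alpha}l^2=o(\sqrt\pi).\tag{12}$$

**Step 1: the weight when $m=0$.** We follow Gobet's computation [Go], conditionally on the jumps. Let $\mathcal D$ be the Malliavin derivative with respect to $W$. Put $J_t=\nabla\Phi_{0,t}(x)$ and $G_t=G(X_t)$. Then $\mathcal D_tX=J_1J_t^{-1}G_t$. In particular $X$ has a density, and
$$\dot X=\int_0^1\mathcal D_tX\,G_t^{-1}J_tU\,dt.$$
By duality, Lemma 5 holds on this piece with
$$H=-\dot\Lambda+U\cdot\int_0^1(G_t^{-1}J_t)^\top dW_t-\int_0^1\operatorname{tr}(G_t^{-1}J_t\mathcal D_tU)\,dt.$$

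By (4), (5) and (N3), for some $p>2$,
$$U=\sqrt{h\pi}\,\big(a\Xi(x)W_1+o(1)\big)\quad\text{in }L^p.$$
Differentiate the identity $\mathcal D_tX=\nabla\Phi_{t,1}(X_t)G(X_t)$ in $x$ and in $s$, and use Lemma 4. This gives $\mathcal D_tJ_1=O(\sqrt h)$ and $\mathcal D_t\dot X=\sqrt{h\pi}\,(a\Xi(x)+o(1))$. Hence
$$\mathcal D_tU=J_1^{-1}\big(\mathcal D_t\dot X-(\mathcal D_tJ_1)U\big)=\sqrt{h\pi}\,\big(a\Xi(x)+o(1)\big)$$
in $L^p$ for some $p>2$. Up to a negligible term, therefore,
$$H=\sqrt\pi\,u\cdot\mathcal G(W_1),\qquad\text{where }u\cdot\mathcal G(y):=y\cdot\Xi(x)y-\operatorname{tr}\Xi(x).$$
Note that $E(u\cdot\mathcal G(W_1))^2=\frac12|\Xi+\Xi^\top|^2$.

**Step 2: the weight when $m\ge1$.** Conditionally on the jump sizes, Lemma 4 gives $\Gamma_i=O(1)$, $V_i=O(\sqrt\pi)$ and $\nabla U=O(\sqrt h)$ in $L^2$. By (7) and (12), the pieces with $m\ge2$ contribute $O(\bar\pi^2)=o(\pi)$ to $E(1+H^2)$.

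For $m=1$, put $\Gamma^\circ=A(x)^{-1}\dot A(x)$ and
$$\Psi_n(z)=\frac{\dot\rho}\rho(z)-\operatorname{tr}\Gamma^\circ-\Gamma^\circ z\cdot\nabla\log\rho(z).$$
By (11), $\Gamma_1-\Gamma^\circ=O(\sqrt h)$ in $L^2$. Thus
$$E\big[(H-\Psi_n(z_1))^2;\,m=1\big]\le C\bar\pi\,(\bar\pi^2+h+\pi\lambda^{-2})=o(\pi).$$

**Step 3: a lower bound for the density.** For fixed $r\le2$, we claim that the density $f_n$ of $Y$ satisfies
$$f_n(y)\ge h^{r^2/2+o(1)}\qquad\text{for }|y|_x\le r.\tag{13}$$

It suffices to consider the piece $m=0$. Let $F(\zeta)$ be $\hat Y$ computed with $W_t+t\zeta$ in place of $W_t$, and let $\mathfrak n$ be the standard normal density. The Brownian bridge is independent of $W_1$. So, conditionally on $m=0$ and for $f\ge0$,
$$Ef(\hat Y)=E\int f(F(\zeta))\,\mathfrak n(W_1+\zeta)\,d\zeta .$$

The shift adds the drift $G\zeta$ to the equation. By the estimates leading to (11), the function $F(\zeta)-W_1-\zeta$ and its first two $\zeta$-derivatives are $O(h^c)$ in every $L^p$, uniformly for $|\zeta|\le l+1$. By Sobolev embedding, its $C^1$ norm on $|\zeta|\le l$ tends to zero in probability.

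Consider the event that this norm is small and $|W_1|\le1$. Its probability is bounded below. On it, the contraction principle shows that each $\hat y$ with $|\hat y|\le2\sqrt l$ equals $F(\zeta)$ for some $\zeta$ with $|W_1+\zeta-\hat y|\le1$ and $|\det\nabla F(\zeta)|\le2$. By change of variables, the density of $\hat Y$ at $\hat y$ is at least $ce^{-(|\hat y|+1)^2/2}$. This gives (13).

**Step 4: jumps below the threshold carry negligible information.** Let
$$\mathcal L=\{m=1,\ |z_1|_x\le c_*-2\varrho\}.$$
Let $\mathcal L'\subset\mathcal L$ be the event on which also $|Y-z_1|_x\le\varrho$ and $|\det\nabla\Phi_{t_1,1}(x^1)|\ge\frac12$.

By (11) and Gaussian tail bounds, the conditional probability of $\mathcal L\setminus\mathcal L'$ given $(t_1,z_1)$ is at most $Ch^{c_0\varrho^2}$. The exponent $c_0>0$ does not depend on $\beta$, because the remainders in (11) are polynomially small in every $L^p$. By (12), for small $\beta$,
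$$E\big[1+\Psi_n(z_1)^2;\ \mathcal L\setminus\mathcal L'\big]\le C\bar\pi h^{c_0\varrho^2}=o(\pi).$$

Given $t_1$ and the flows, the map $z_1\mapsto Y$ is injective, and its Jacobian is bounded below on $\mathcal L'$. Hence the signed measure $E[\Psi_n(z_1);\,\mathcal L',\,Y\in\cdot\,]$ has a density bounded by
$$C\sup_{|z|_x\le c_*}|\Psi_n\rho|\le C\pi\lambda^{-d-\alpha}l.$$
This density is supported in $|y|_x\le c_*-\varrho$. By (13),
$$E\Big(E[\Psi_n(z_1)1_{\mathcal L'}\mid X]\Big)^2\le\pi^2\lambda^{-2(d+\alpha)}h^{-(c_*-\varrho)^2/2-o(1)}.$$
Since $\pi=h^{c_*^2/2+o(1)}$, this is $o(\pi)$ for small $\beta$. Thus $E[H1_{\mathcal L}\mid X]$ is negligible.

**Step 5: conclusion.** Write $\Psi=u\cdot\vec\Psi$. Choose continuous functions $0\le\omega_j\uparrow1_{(c_*,\infty)}$ with compact support in $(c_*,\infty)$. Put $\vec\Psi^j(y)=\vec\Psi(x,y)\,\omega_j(|y|_x)$ and
$$Q_n^j=\sqrt\pi\,[\mathcal G(\hat Y)]_j+\vec\Psi^j(Y).$$

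Fix $j$. The first term is negligible on $\{m\ge1\}$. On $\{m=0\}$ we have $\hat Y-W_1\to0$ by (11).

The second term is negligible on $\{m\ge2\}$ and on $\mathcal L$, by Steps 2 and 4. It is also negligible on $\{m=0\}$, because for $r>c_*$ estimate (11) gives
$$P(m=0,\ |Y|_x\ge r)\le h^{r^2/2-o(1)}=o(\pi).$$

The remaining event is $\{m=1,\ |z_1|_x>c_*-2\varrho\}$. There $\rho=\pi K$, $e^{-\Lambda}\to1$, and $Y-z_1\to0$ in conditional probability. By (L2), (N1), (N2) and (G), $\Psi_n\sqrt K\to\Psi\sqrt{K_*}$ in $L^2(\{|z|_x>c_*-2\varrho\})$.

Combining these facts with Steps 1, 2 and 4 and Jensen's inequality, we obtain, locally uniformly in $x$,
$$\begin{aligned}\limsup_n\|S-u\cdot Q_n^j\|_s\le{}&\big\|u\cdot(\mathcal G-[\mathcal G]_j)\big\|_{L^2(\mathfrak n)}\\&+\Big(\int_{|z|_x>c_*-2\varrho}(\Psi-u\cdot\vec\Psi^j)^2K_*\,dz\Big)^{1/2}.\end{aligned}\tag{14}$$
The score does not depend on the decomposition, so we may let $\varrho\downarrow0$ along a sequence. Letting $j\to\infty$ then proves (S3).

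The same facts give
$$\|u\cdot Q_n^j\|_s^2\to\|u\cdot[\mathcal G]_j\|^2_{L^2(\mathfrak n)}+\int(u\cdot\vec\Psi^j)^2K_*\,dz.$$
Together with (S3), this proves (S2) with the continuous matrix (3). After localisation all these bounds are uniform in $x$, which gives (S1).

Finally, $[\mathcal G]_j$ is even, so $E\big[[\mathcal G(W_1)]_jW_1^\top\big]=0$. The variable $\pi^{-1/2}\vec\Psi^j(Y)$ is bounded in $L^2$ and vanishes outside an event of probability $o(1)$. By Cauchy–Schwarz, its product with $W_1$ has mean tending to zero. This proves (S4) and completes the proof of Theorem 1. ∎

## 7. Proof of Proposition 2

We have $K(z)=g_\theta(\varepsilon_\theta z)|z|^{-d-\alpha}$ and $D\log\varepsilon_\theta=\alpha^{-2}\log(1/\eta)\,D\alpha$. Hence
$$D\log K(z)=-D\alpha\,\log|z|+(D\log g_\theta)(\varepsilon_\theta z)+D\log\varepsilon_\theta\;\big(y\cdot\nabla\log g_\theta(y)\big)\big|_{y=\varepsilon_\theta z}.$$
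The last term tends to zero locally uniformly. It is bounded by $C\ell(|z|)$, because $\ell(\varepsilon_\theta)\le\ell(\varepsilon_\theta|z|)\,\ell(|z|)$. This proves (N1).

Next, $\varepsilon_\theta^{-1}DA=\sigma_\theta D\log\varepsilon_\theta+D\sigma_\theta$. In case (i), $D\log\varepsilon_\theta\to u_\alpha$. In case (ii), the two terms of order $l_n$ cancel up to $O(\delta l_n^2)=o(1)$. This proves (N2).

In the pure-jump case, write $B=hb_\theta+A\,\mathsf m_\theta$ with $\mathsf m_\theta=hc_\theta(\varepsilon_\theta)/\varepsilon_\theta$. Under the three alternative hypotheses, $\mathsf m_\theta$ equals respectively
$$0,\qquad\frac h{\varepsilon_\theta}c_\theta(r_0)-\int_{1<|z|\le r_0/\varepsilon_\theta}zK\,dz,\qquad\int_{|z|\le1}zK\,dz.$$
In the second case, the first term and the moving boundary contribute $O(l\,\varepsilon^{\alpha_0-1})=o(1)$ to $D\mathsf m_\theta$. By (N1) and dominated convergence, $(\mathsf m_\theta,D\mathsf m_\theta)$ converges. Its limit $(\mathsf m_*,\dot{\mathsf m}_*)$ is respectively
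$$(0,0),\qquad-\int_{|z|>1}(z,z\psi)K_*\,dz,\qquad\int_{|z|\le1}(z,z\psi)K_*\,dz.$$
Thus (N3) holds with
$$v=\sigma^{-1}\partial_\mu b[u_\mu]+\Gamma\mathsf m_*+\dot{\mathsf m}_*.\tag{15}$$

In the diffusive case, $(h\pi)^{-1/2}DG=\partial_\mu a_\theta[u_\mu]$. Locally in $C^1$,
$$DB=O\big(hl^C(1+\varepsilon^{1-\alpha_0})\big)=o(h\varepsilon^{-\alpha_0/2})=o(\sqrt{h\pi}).$$
This proves (N3). ∎
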